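\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sq}{\mathit{Sq}}

\title{Square permutations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study square permutations of dimension $d$, that is, $d$-dimensional permutations in which every point is the apex of an empty orthant. We show that their asymptotic number and their typical shape are governed by one extremal problem for surfaces in the unit cube.

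In dimension three we solve this problem: a large uniform square permutation converges to the surface of one of the two regular tetrahedra inscribed in the cube. We prove that these tetrahedra, and the rectangles known in the plane, have no analogue in any other dimension. We also prove that the limit shape is never deterministic, and that its number of faces grows exponentially with $d$.
\end{abstract}

\section{Introduction}

A permutation is square when each of its points is a record in one of the four diagonal directions. This class is very well understood. For $n\geq3$ it has
\begin{equation}\label{eq:plane}
\Sq_2(n)=(n+2)\,2^{2n-5}-4(2n-5)\binom{2n-6}{n-3}
\end{equation}
elements of size $n$, and a large uniform element looks like a random rectangle with sides of slope $\pm1$ inscribed in the unit square.

Formula~\eqref{eq:plane} is due to Mansour and Severini~\cite{MS}, with further proofs by Duchi and Poulalhon~\cite{DP} and by Albert \emph{et al.}~\cite{ALRVW}. Duchi~\cite{Duchi} accounted for its form with an injective code, made of a mark, one bit per column (upper or lower point) and one bit per row (left or right point). The random rectangle was found by Borga and Slivken~\cite{BS}, using essentially the same code.

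The definition makes sense for permutations of any dimension $d$, where there are $2^d$ kinds of records. For $d\geq3$ no code of linear length can exist: the general bounds of Cibulka and Kyn\v{c}l~\cite{CK} imply that the number of square permutations is
\[
\Sq_d(n)=(n!)^{d-1-\frac1{d-1}}\,e^{O(n)}.
\]
The closest earlier work is that of Elvey Price and Park~\cite{EPP}, who recently determined the asymptotic number and the limit shape of antichains, in which only one kind of record is allowed. With several kinds of records, several surfaces compete for room in the cube, and to our knowledge the outcome was not known even for $d=3$.

Our starting point is that one feature of the planar code survives: a line parallel to an axis has only two ends at which to meet a record. We prove a variational principle for square permutations in which this observation becomes an upper bound, equal to $2$, on the weight of a shape. In the plane the bound is attained by a one-parameter family of rectangles. We show that in space it is attained by exactly two tetrahedra, and that from dimension four on it is not attained. Even so, the optimal weight stays bounded away from zero as $d$ grows, no optimal shape has all the symmetries of the cube, and optimal shapes have exponentially many faces.

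Section~\ref{sec:def} contains the definitions and Section~\ref{sec:main} the statements. The variational principle is proved in Sections~\ref{sec:local} and~\ref{sec:global}. We then study the extremal problem: Section~\ref{sec:two} classifies the shapes of weight $2$, Section~\ref{sec:sym} rules out symmetric shapes, and Section~\ref{sec:high} deals with high dimensions.

\section{Definitions and motivations}\label{sec:def}

\subsection{Square permutations of dimension $d$}

Throughout, $d\geq2$, $Q=[0,1]^d$, $\cE=\{-1,+1\}^d$, $\one=(1,\dots,1)$ and $\alpha=(d-1)/d$. For $\e\in\cE$ we write $x<_\e y$ if $\e_ix_i<\e_iy_i$ for all $i$, and $x\leq_\e y$ if $\e_ix_i\leq\e_iy_i$ for all $i$. Let $P\subset\R^d$.
\begin{itemize}
\item A point $x\in P$ is an \emph{$\e$-record} of $P$ if no $y\in P$ satisfies $x<_\e y$. It is a \emph{strict $\e$-record} if no $y\in P\setminus\{x\}$ satisfies $x\leq_\e y$.
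\item The set $P$ is \emph{square} if each of its points is an $\e$-record for some $\e\in\cE$.
\item A \emph{$d$-permutation} of size $n$ is a subset of $\{1,\dots,n\}^d$ with exactly one point in each hyperplane $x_i=j$, for $1\leq i\leq d$ and $1\leq j\leq n$ (see~\cite{BM,BL}).
\end{itemize}
Subclasses are obtained by restricting the kinds of records.
\begin{itemize}
\item For a non-empty $\Theta\subset\cE$, the set $P$ is \emph{$\Theta$-square} if each of its points is an $\e$-record for some $\e\in\Theta$. If $\Theta=\{\e\}$ we call $P$ an \emph{$\e$-antichain}.
\end{itemize}
We write $\Sq_d^\Theta(n)$ for the number of $\Theta$-square $d$-permutations of size $n$. Here and below the superscript is dropped when $\Theta=\cE$.

\begin{remark}
Square $d$-permutations are defined by finitely many forbidden patterns, all of size $2^d+1$. They describe the generic point sets in rectilinear convex position, a notion studied for $d=3$ in~\cite{PSU}. For $d=2$, three signs give the triangular permutations of~\cite{Duchi} and two opposite signs give the parallel permutations.
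\end{remark}

Since $<_\e$ is an open relation, records pass to the limit:
\begin{itemize}
\item[(R)] If compact sets $P_n$ converge to $K$ for the Hausdorff distance, and $x_n\to x$ where $x_n$ is an $\e$-record of $P_n$, then $x$ is an $\e$-record of $K$.
\end{itemize}

\subsection{Monotone surfaces and faces}

Let $\cH$ be the $(d-1)$-dimensional Hausdorff measure. On a hypersurface, ``null'' and ``almost every'' refer to $\cH$. We use Rademacher's theorem, Vitali's covering theorem and the area and coarea formulas in their standard forms~\cite[Chapter~2]{AFP}.
\begin{itemize}
\item The \emph{weight} of a Borel subset $\Sigma$ of a Lipschitz hypersurface with unit normal $\nu$ is
\[
m(\Sigma)=\int_\Sigma|\nu_1\nu_2\cdots\nu_d|^{1/d}\,d\cH .
\]
\item A \emph{lower set of type $\e$} is a closed set $D$, different from $\emptyset$ and $\R^d$, such that $x\leq_\e y$ and $y\in D$ imply $x\in D$. Its boundary is a \emph{monotone surface of type $\e$}.
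\end{itemize}
A monotone surface is the graph of a Lipschitz function on the hyperplane $\e^\perp$. It has almost everywhere a tangent hyperplane, whose outer normal satisfies $\e_i\nu_i\geq0$ for all $i$. We call a point \emph{regular} if the tangent hyperplane exists there and no $\nu_i$ vanishes. Only regular points contribute to the weight. Three facts will be used repeatedly.
\begin{itemize}
\item[(S1)] A regular point $x$ of $\partial D$ is a strict $\e$-record of $D$. Indeed, if $x\leq_\e y\in D$ and $y\neq x$, then the segment $[x,y]$ lies in $D$ although $\langle\nu,y-x\rangle>0$.
\item[(S2)] Two Lipschitz hypersurfaces have the same tangent hyperplane at almost every common point. Hence $m(\Sigma)$ depends only on $\Sigma$. Hence also, if $\e'\neq\pm\e$, the points that are regular both for a surface of type $\e$ and for a surface of type $\e'$ form a null set.
\item[(S3)] A \emph{scaling} $x\mapsto a+(t_1x_1,\dots,t_dx_d)$, with all $t_i>0$, multiplies $\nu_i\,d\cH$ by $t_1\cdots t_d/t_i$. It therefore multiplies weights by $(t_1\cdots t_d)^\alpha$.
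\end{itemize}

Let now $K\subset Q$ be compact and non-empty, and let $D_\e(K)=\{x:\ x\leq_\e y\text{ for some }y\in K\}$.
\begin{itemize}
\item The \emph{face of type $\e$} of $K$ is the set $F_\e(K)$ of its $\e$-records. Equivalently, $F_\e(K)=K\cap\partial D_\e(K)$.
\end{itemize}
We write $G_\e(K)$ for the set of points of $F_\e(K)$ that are regular for $\partial D_\e(K)$. We define measures on $Q$ by $m_\e^K(\Omega)=m(\Omega\cap F_\e(K))$ and $m^K=\sum_{\e\in\cE}m_\e^K$.

\subsection{A link with random point configurations}

Replacing coordinates by their ranks turns $n$ generic points of $Q$ into a $d$-permutation with the same records.

\begin{proposition}\label{prop:link}
The probability that $n$ independent uniform points of $Q$ form a $\Theta$-square set is $\Sq_d^\Theta(n)/(n!)^{d-1}$. Conditionally on this event, their $d$-permutation $\sigma$ is a uniform $\Theta$-square permutation, and the largest distance between a point and the corresponding point of $\sigma/n$ tends to $0$ in probability.
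\end{proposition}
\begin{proof}
Before conditioning, $\sigma$ is uniform among the $(n!)^{d-1}$ $d$-permutations and independent of the $d$ sorted lists of coordinates. The conditioning involves only $\sigma$, so the Glivenko--Cantelli theorem still applies to these lists.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The extremal problem}

For non-empty compact sets $K\subset Q$ put
\[
A^\Theta(K)=\sum_{\e\in\Theta}m(F_\e(K)),\qquad A_d^\Theta=\sup_K A^\Theta(K),
\]
and let $A^\Theta(\emptyset)=0$. We call $K$ \emph{optimal} if it attains the supremum. A central section of $Q$ orthogonal to some $\e\in\Theta$ shows that $A_d^\Theta>0$.

The next lemma takes the place of the horizontal and vertical profiles of~\cite{Duchi}. Let $p_i$ be the projection that forgets the $i$th coordinate.

\begin{lemma}\label{lem:profile}
For $1\leq i\leq d$ and $s=\pm1$, the image under $p_i$ of the measure
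$\sum_{\e:\,\e_i=s}|\nu_i|\,\cH|_{G_\e(K)}$
is at most Lebesgue measure on $[0,1]^{d-1}$. Consequently $A(K)\leq2$. If $A(K)=2$, then for all $i$ and $s$ the image under $p_i$ of $\sum_{\e:\,\e_i=s}m_\e^K$ is Lebesgue measure.
\end{lemma}
\begin{proof}
By (S1), a point of $G_\e(K)$ with $\e_i=s$ is the last point of $K$ on its line of direction $se_i$. So $p_i$ is injective on the union of these sets, which are disjoint up to null sets by (S2). The Jacobian of $p_i$ on a hypersurface is $|\nu_i|$, and the first claim follows. The inequality $|\nu_1\cdots\nu_d|^{1/d}\leq\frac1d\sum_i|\nu_i|$ then gives $A(K)\leq2$. In case of equality all the images have mass $1$, and $|\nu_1\cdots\nu_d|^{1/d}=|\nu_i|$ almost everywhere on each $G_\e(K)$.
\end{proof}

For $d=2$ the bound is attained by the rectangles
\[
R_t=\{(x,y):\ |x-y|\leq t\leq\min(x+y,\,2-x-y)\},\qquad 0\leq t\leq1,
\]
whose sides have weights $t$, $1-t$, $t$ and $1-t$. For $d=3$ consider
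\[
T=\{(x,y,z)\in Q:\ (x,y)\in R_z\},\qquad T'=\{(x,y,z)\in Q:\ (x,y)\in R_{1-z}\}.
\]
These are the regular tetrahedra spanned by the even and by the odd vertices of the cube. Each facet has area $\sqrt3/2$ and weight $1/2$. Thus $A_2=A_3=2$.

\subsection{Enumeration and limit shapes}

Fix any order on $\Theta$. In a $\Theta$-square set $P\subset Q$ of $n$ points, the \emph{type} of a point is the first $\e\in\Theta$ for which it is an $\e$-record. Let $\mu_\e$ give mass $1/n$ to each point of type $\e$, and put $\xi(P)=(P,(\mu_\e)_{\e\in\Theta})$. This is an element of the space $\cX$ of pairs formed by a non-empty compact subset of $Q$ and a family of measures on $Q$, indexed by $\Theta$, of total mass $1$. With the Hausdorff and weak topologies, $\cX$ is compact and metrizable.

\begin{theorem}\label{thm:var}
For every $d\geq2$ there is a constant $0<\gamma_d<\infty$ such that, for every non-empty $\Theta\subset\cE$,
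\[
\Sq_d^\Theta(n)=(n!)^{d-1-\frac1{d-1}}\,\bigl(\gamma_dA_d^\Theta+o(1)\bigr)^{\frac{nd}{d-1}}.
\]
Optimal sets exist. If $\sigma_n$ is a uniform $\Theta$-square $d$-permutation of size $n$, then every subsequential limit in distribution of $\xi(\sigma_n/n)$ is almost surely of the form $\bigl(K,(m_\e^K/A_d^\Theta)_{\e\in\Theta}\bigr)$ with $K$ optimal.
\end{theorem}

The constant $\gamma_d$ measures the abundance of antichains near a hyperplane and does not depend on $\Theta$. Formula~\eqref{eq:plane} shows that $\gamma_2=1$. The case $|\Theta|=1$ is the class treated in~\cite{EPP}.

In the next statements $\sigma_n$ is a uniform square $d$-permutation of size $n$, and $\lambda_n$ is the uniform probability measure on $\sigma_n/n$. Convergence of $\lambda_n$ is permuton convergence in the sense of Borga and Lin~\cite{BL}.

\begin{theorem}\label{thm:three}
In dimension three, $\Sq_3(n)=(n!)^{3/2}(2\gamma_3+o(1))^{3n/2}$. Let $\mathbf T$ be equal to $T$ or $T'$, each with probability $1/2$. Then, jointly in distribution, the set $\sigma_n/n$ converges to $\partial\mathbf T$ for the Hausdorff distance and $\lambda_n$ converges to the normalized area measure on $\partial\mathbf T$.
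\end{theorem}

\begin{theorem}\label{thm:all}
There are absolute constants $c,C>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $2=A_2=A_3>A_4\geq A_5\geq A_6\geq\cdots\geq c$.
\item[(ii)] For every $d\geq3$, no subsequence of $\lambda_n$ converges in distribution to a deterministic measure.
\item[(iii)] For every $d$ and every non-empty $\Theta\subset\cE$,
\[
A_d^\Theta\leq C\sqrt{\frac{\log(|\Theta|+1)}{d}}.
\]
With probability tending to $1$, the same quantity bounds the proportion of points of $\sigma_n$ that are $\e$-records for some $\e\in\Theta$.
\end{enumerate}
\end{theorem}

For $d=2$, statement (ii) follows from~\cite{BS}. Combining (i), (iii) and Theorem~\ref{thm:var} gives at once:

\begin{corollary}
There is an absolute constant $c'>0$ such that every optimal set has at least $e^{c'd}-1$ faces of positive weight, and such that square permutations outnumber antichains by the factor
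\[
\lim_{n\to\infty}\Bigl(\Sq_d(n)\big/\Sq_d^{\{\one\}}(n)\Bigr)^{1/n}\geq c'\sqrt d .
\]
\end{corollary}

\begin{remark}
We do not determine $\gamma_d$ for $d\geq3$. For $d\geq4$ we determine neither $A_d$ nor the optimal sets, and our results concern subsequential limits.
\end{remark}

\section{A local estimate for antichains}\label{sec:local}

The proof of Theorem~\ref{thm:var} follows a classical scheme, in which a local estimate is combined with compactness; see Deuschel and Zeitouni~\cite{DZ} for planar records and Cohn, Kenyon and Propp~\cite{CKP} for random surfaces. This section concerns a single antichain, which is the setting of~\cite{EPP}. We claim no novelty for it, and prove the estimate in the exact form that we need.

For a bounded Borel set $\Omega\subset\R^d$, let $k!\,v_k(\Omega)$ be the volume of the set of tuples in $\Omega^k$ that form an $\e$-antichain, with $v_0=1$. Put
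\[
\Phi^+_\e(\Omega)=\limsup_{k\to\infty}k\,v_k(\Omega)^{\alpha/k},\qquad
\Phi^-_\e(\Omega)=\liminf_{k\to\infty}k\,v_k(\Omega)^{\alpha/k}.
\]
For compact $\Sigma$, let $\Phi_\e(\Sigma)$ be the infimum of $\Phi^+_\e(\Omega)$ over bounded open sets $\Omega\supset\Sigma$. By symmetry we take $\e=\one$ in this section and omit it from the notation. Two sets are \emph{separated} if no point of either is $\leq$ a point of the other. We will use the weighted inequality of the means: if $a_j\geq0$, $k_j\geq0$ and $\sum_jk_j=k>0$, then
\begin{equation}\label{eq:means}
\prod_j(a_j/k_j)^{k_j}\leq\Bigl(\sum_ja_j\big/k\Bigr)^k,
\end{equation}
where factors with $k_j=0$ equal $1$. When $\sum_ja_j>0$, equality holds exactly if $(k_j)$ is proportional to $(a_j)$.

\begin{lemma}\label{lem:basic}
The functions $\Phi^\pm$ are non-decreasing and have the following properties.
\begin{enumerate}
\item[(a)] A scaling multiplies $\Phi^\pm$ by $(t_1\cdots t_d)^\alpha$.
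\item[(b)] $\Phi^+(Q)<\infty$.
\item[(c)] $\Phi^+(\Omega\cup\Omega')\leq\Phi^+(\Omega)+\Phi^+(\Omega')$.
\item[(d)] If $\Omega$ and $\Omega'$ are separated, then $\Phi^-(\Omega\cup\Omega')\geq\Phi^-(\Omega)+\Phi^-(\Omega')$.
\end{enumerate}
\end{lemma}
\begin{proof}
A scaling preserves antichains and multiplies $v_k$ by $(t_1\cdots t_d)^k$. This gives (a).

For (b), cut $Q$ into $N^d$ equal cells indexed by $\{1,\dots,N\}^d$, where $N=\lceil k^{1/(d-1)}\rceil$. Consider an antichain that avoids the walls, and let $I$ be the set of indices of the cells it meets. For $u\in\Z^{d-1}$, let $h(u)$ be the largest integer $t$ such that $(u,0)+t\one\leq b$ for some $b\in I$. Then $1\leq h(0)\leq N$ and $h(u+e_i)\in\{h(u),h(u)-1\}$. No $b,b'\in I$ satisfy $b+\one\leq b'$, so every $b\in I$ equals $(u,0)+h(u)\one$ for some $u\in\{-N,\dots,N\}^{d-1}$. There are $M=(2N+1)^{d-1}=O(k)$ such vectors $u$, and at most $N2^M$ possible restrictions of $h$ to them. Hence
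\[
v_k(Q)\leq N2^M\,\frac{(M/N^d)^k}{k!}\leq\bigl(O(1)/k\bigr)^{k/\alpha}.
\]

Finally, $v_k(\Omega\cup\Omega')\leq\sum_jv_j(\Omega)v_{k-j}(\Omega')$, with equality for separated sets. If $a>\Phi^+(\Omega)$ then $v_j(\Omega)=O\bigl((a/j)^{j/\alpha}\bigr)$, and similarly for $\Omega'$, so (c) follows from~\eqref{eq:means}. For (d) we may assume that both terms are positive, and we keep one summand in which $(j,k-j)$ is asymptotically proportional to $(\Phi^-(\Omega),\Phi^-(\Omega'))$.
\end{proof}

Let $H$ be the hyperplane $x_1+\cdots+x_d=0$. Let $B$ be the part of $H$ above $[0,1]^{d-1}$, which has weight $1$, and let $B_s=B+[-s,s]\one$. We define
\[
\kappa=\inf_{s>0}\Phi^+(B_s),\qquad\gamma_d=\kappa/e.
\]

\begin{proposition}\label{prop:local}
We have $0<\kappa<\infty$. If $S$ is a monotone surface, $\Sigma\subset S$ is compact and $\Omega$ is a bounded open set, then
\[
\Phi(\Sigma)\leq\kappa\,m(\Sigma)\qquad\text{and}\qquad\Phi^-(\Omega)\geq\kappa\,m(S\cap\Omega).
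\]
\end{proposition}
\begin{proof}
\emph{The hyperplane $H$.} Tile $H$ with translates of $rB$. The tiles that meet $\Sigma$ have total weight tending to $m(\Sigma)$ as $r\to0$, and the corresponding translates of $rB_s$ form a neighbourhood of $\Sigma$. Lemma~\ref{lem:basic} gives $\Phi(\Sigma)\leq m(\Sigma)\Phi^+(B_s)$ for every $s$, which is the upper bound.

For the lower bound fix $0<w<m(H\cap\Omega)$, a real $s>0$ and an integer $\ell\geq1$. For large $k$, let $q=\lceil k/\ell\rceil$ and define $r$ by $q\,(r(1+4ds))^{d-1}=w$. Translate $rB_s$ by the vectors of $H$ whose first $d-1$ coordinates are multiples of $r(1+4ds)$. If $x\leq y$ belong to such translates, then $\sum_i(y_i-x_i)\leq2drs$. On the other hand, points of distinct translates differ in some coordinate by at least $(4d-2)rs>2drs$. So the translates are pairwise separated, and for large $k$ at least $q$ of them lie in $\Omega$. Placing $\ell$ points in each of $q-1$ of them, and the remaining $\ell'\leq\ell$ points in another, gives
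$v_k(\Omega)\geq r^{dk}v_\ell(B_s)^{q-1}v_{\ell'}(B_s)$.
All the $v_j(B_s)$ are positive, so
\[
\Phi^-(\Omega)\geq w\,(1+4ds)^{1-d}\,\ell\,v_\ell(B_s)^{\alpha/\ell}.
\]
Taking $s=\ell=1$, and for $\Omega$ the interior of an arbitrary $B_t$, shows that $\kappa>0$. Taking instead the upper limit in $\ell$ and then letting $s\to0$ gives $\Phi^-(\Omega)\geq\kappa w$.

\emph{Other hyperplanes.} A hyperplane whose normal has positive coordinates is the image of $H$ under a scaling, so (S3) and Lemma~\ref{lem:basic}(a) apply. If some coordinate of the normal vanishes, the weight is zero. In that case $\Sigma$ is covered by $O(\eta^{2-d})$ open boxes with one side of length $O(1)$ and $d-1$ sides of length $\eta$. Thus $\Phi(\Sigma)=O(\eta^{2-d+(d-1)\alpha})=O(\eta^{1/d})$ as $\eta\to0$, and $\Phi(\Sigma)=0$.

\emph{The upper bound in general.} Let $\delta>0$ and let $W\supset\Sigma$ be bounded and open. Write $U(x,r)$ for the part of $S$ within distance at most $r$ of $x$. For almost every $x\in S$, the set $(U(x,r)-x)/r$ lies, for small $r$, in any given neighbourhood of the closed unit disk of the tangent hyperplane, and its area and weight tend to those of that disk. By the case of hyperplanes and by scaling, for all small $r$,
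\[
\Phi(U(x,r))<\kappa\,m(U(x,r))+\delta\,\cH(U(x,r)).
\]
By Vitali's theorem, countably many disjoint sets $U(x,r)\subset W$ with this property cover $\Sigma$ up to a null set. Enlarge each of them to an open set whose $\Phi^+$ obeys the same bound, and cover the null set by open cubes whose sides $r_j$ satisfy $\sum_jr_j^{d-1}<\delta$. Finitely many of these open sets cover $\Sigma$, so Lemma~\ref{lem:basic} gives
\[
\Phi(\Sigma)\leq\kappa\,m(S\cap W)+\delta\,\cH(S\cap W)+\delta\,\Phi^+(Q).
\]
It remains to let $\delta\to0$ and to shrink $W$ to $\Sigma$.

\emph{The lower bound in general.} Write $S=\{u+f(u)\one:u\in H\}$. The normal is proportional to $\frac1d\one-\nabla f$, so $\nabla f$ lies almost everywhere in the simplex $\Delta=\{p\in H:\ p_i\leq1/d\text{ for all }i\}$, which has $0$ in its interior. Mollify $f$, multiply it by a factor slightly smaller than $1$, and interpolate on a fine regular triangulation. This yields piecewise affine functions $f_j$, with gradients in the interior of $\Delta$, such that $f_j\to f$ locally uniformly and $\nabla f_j\to\nabla f$ almost everywhere. By Fatou's lemma their graphs $S_j$ satisfy $\liminf_jm(S_j\cap\Omega)\geq m(S\cap\Omega)$.

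All normals of $S_j$ have positive coordinates, so no two distinct points of $S_j$ satisfy $x\leq y$. Choose finitely many disjoint compact subsets of $S_j\cap\Omega$, each contained in one affine piece, with total weight as close as desired to $m(S_j\cap\Omega)$. By compactness they have pairwise separated open neighbourhoods in $\Omega$. The case of hyperplanes and Lemma~\ref{lem:basic}(d) give $\Phi^-(\Omega)\geq\kappa\,m(S_j\cap\Omega)$.
\end{proof}

\section{A variational principle for square permutations}\label{sec:global}

In this section $\Theta$ is fixed. For an open set $\cU\subset\cX$, let $n!\,w_n(\cU)$ be the volume of the set of tuples in $Q^n$ that form a $\Theta$-square set $P$ with $\xi(P)\in\cU$. By Proposition~\ref{prop:link}, the total $w_n=w_n(\cX)$ equals $\Sq_d^\Theta(n)/(n!)^d$.

We first show that the faces of any set can be filled with points independently.

\begin{lemma}\label{lem:lower}
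For every non-empty compact $K\subset Q$, we have $\liminf_nn\,w_n^{\alpha/n}\geq\kappa A^\Theta(K)$.
\end{lemma}
\begin{proof}
By (S2) we can choose compact sets $C_\e\subset G_\e(K)$, contained in the interior of $Q$, with $m(C_\e)$ as close as desired to $m(F_\e(K))$ and with $C_\e\cap C_{\e'}=\emptyset$ whenever $\e'\neq\pm\e$. Let $N_\e\subset Q$ be the open $\eta$-neighbourhood of $C_\e$, for a small $\eta$. For each $\e$ with $\e_1=+1$ put
\[
\Omega_\e=N_\e\setminus D_\e(K),\qquad\Omega_{-\e}=N_{-\e}\cap\operatorname{int}D_\e(K).
\]
For every $\e\in\cE$, the open set $\Omega_\e$ contains $C_\e+t\e$ for small $t>0$. Hence $\Phi_\e^-(\Omega_\e)\geq\kappa\,m(C_\e)$ by Proposition~\ref{prop:local}.

We claim that, if $\eta$ is small enough and $\e'\neq\e$, no $x\in\Omega_\e$ and $y\in\Omega_{\e'}$ satisfy $x\leq_\e y$. There are two cases.
\begin{itemize}
\item If $\e'\neq-\e$, such pairs for arbitrarily small $\eta$ would produce $x\in C_\e$ and $y\in C_{\e'}$ with $x\leq_\e y$. These are distinct points of $K$, which contradicts (S1).
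\item If $\e'=-\e$, the relations $x\leq_\e y$ and $y\leq_{\e'}x$ coincide, so we may assume $\e_1=+1$. Then $y\in D_\e(K)$ would force $x\in D_\e(K)$.
\end{itemize}
So the sets $\Omega_\e$ are disjoint, and any choice of an $\e$-antichain in $\Omega_\e$ for each $\e\in\Theta$ has a $\Theta$-square union. This gives $w_n\geq\prod_{\e\in\Theta}v_{n_\e}(\Omega_\e)$ whenever $\sum n_\e=n$. Taking the $n_\e$ asymptotically proportional to the $m(C_\e)$, with $n_\e=0$ when $m(C_\e)=0$, we obtain $\liminf n\,w_n^{\alpha/n}\geq\kappa\sum_{\e\in\Theta}m(C_\e)$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $(K,(\mu_\e))\in\cX$. Let $(Q_j)$ be a finite partition of $Q$ into axis-parallel boxes whose boundaries relative to $Q$ are null for every $\mu_\e$. For $a=(\e,j)$ with $\e\in\Theta$, put $u_a=\mu_\e(Q_j)$ and $m_a=m_\e^K(Q_j)$. Then for every $\delta>0$ the point $(K,(\mu_\e))$ has an open neighbourhood $\cU$ such that
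\[
\limsup_nn\,w_n(\cU)^{\alpha/n}\leq\kappa\prod_a(m_a/u_a)^{u_a}+\delta.
\]
\end{lemma}
\begin{proof}
Let $\theta>0$. The walls of the boxes have weight zero, so Proposition~\ref{prop:local} provides open sets $\Omega_a\supset F_\e(K)\cap\overline{Q_j}$ with $\Phi_\e^+(\Omega_a)<\kappa(m_a+\theta)$. Suppose that $\xi(P)\in\cU$, and let $n_a$ be the number of points of type $\e$ in $P\cap Q_j$. These points form an $\e$-antichain. If $\cU$ is small enough, they lie in $\Omega_a$ by (R), and $n_a/n$ is as close to $u_a$ as we wish. Summing over the polynomially many possible vectors $(n_a)$, we get
\[
w_n(\cU)\leq\sum_{(n_a)}\prod_av_{n_a}(\Omega_a)\leq n^{O(1)}\max_{(n_a)}\prod_a\Bigl(\frac{\kappa(m_a+\theta)}{n_a}\Bigr)^{n_a/\alpha}.
\]
For fixed $\theta$, the product $\prod_a((m_a+\theta)/u_a)^{u_a}$ is continuous in $(u_a)$. It therefore suffices to choose first $\theta$ and then $\cU$ small enough.
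\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
By~\eqref{eq:means}, the product in Lemma~\ref{lem:upper} is at most $A^\Theta(K)\leq A_d^\Theta$, and it equals $A_d^\Theta$ only if $u_a=m_a/A_d^\Theta$ for all $a$. Covering $\cX$ by finitely many neighbourhoods, and using Lemma~\ref{lem:lower} for the other direction, we find
\[
\lim_nn\,w_n^{\alpha/n}=\kappa A_d^\Theta.
\]
Stirling's formula turns this into the stated estimate for $\Sq_d^\Theta(n)=(n!)^dw_n$.

Suppose now that $\mu_\e\neq m_\e^K/A_d^\Theta$ for some $\e\in\Theta$. Only countably many hyperplanes $x_i=t$ are charged by the $\mu_\e$, so some admissible partition has $u_a\neq m_a/A_d^\Theta$ for some $a$. Lemma~\ref{lem:upper} then gives an open neighbourhood $\cU$ of $(K,(\mu_\e))$ with $w_n(\cU)/w_n\to0$. By Proposition~\ref{prop:link} and the portmanteau theorem, every subsequential limit of $\xi(\sigma_n/n)$ lies in $\cU$ with probability zero. Countably many such neighbourhoods cover all the points of this kind. So almost surely the limit satisfies $\mu_\e=m_\e^K/A_d^\Theta$ for all $\e\in\Theta$, and comparing total masses shows that $K$ is optimal. Subsequential limits exist because $\cX$ is compact, hence so do optimal sets.
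\end{proof}

\section{A classification of the sets of weight two}\label{sec:two}

We begin in the plane. For signs $s,s'$, let $\rho_t^{ss'}$ be the weight measure on the side of $R_t$ with outer normal $(s,s')/\sqrt2$. Let $\rho_t$ be the sum of these four measures, which has mass $2$.

\begin{lemma}\label{lem:plane}
Let $L\subset[0,1]^2$, and let $m^{ss'}$ be four measures, each carried by the strict $(s,s')$-records of $L$. Suppose that for each sign $s$, the first marginal of $m^{+s}+m^{-s}$ and the second marginal of $m^{s+}+m^{s-}$ are Lebesgue measure on $[0,1]$. Then $m^{ss'}=\rho_t^{ss'}$ for all $s,s'$, where $t$ is the mass of $m^{--}$.
\end{lemma}
\begin{proof}
The masses of $m^{+-}$, $m^{-+}$ and $m^{++}$ are $1-t$, $1-t$ and $t$. A strict $(+,-)$-record cannot lie to the left of a strict $(-,-)$-record, since the lower of the two would contradict the definition of the other. So the first marginal of $m^{--}$ is Lebesgue measure on $[0,t]$. The same holds for its second marginal. For $m^{--}$-almost every $(x,y)$, the open quadrants to the north-east and to the south-west of $(x,y)$ are null for $m^{--}$. The mass to the left of $(x,y)$ therefore equals the mass above it, that is, $x=t-y$. Hence $m^{--}=\rho_t^{--}$, and the other three cases follow by symmetry.
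\end{proof}

\begin{proposition}\label{prop:two}
Let $d\geq3$ and $A(K)=2$. Then $d=3$ and, up to exchanging $T$ and $T'$, we have $m^K=m^T$ and $\partial T\subset K\subset T$.
\end{proposition}
\begin{proof}
Let $\widehat K=\bigcap_\e D_\e(K)$. This compact subset of $Q$ contains $K$ and meets every axis-parallel line in an interval. By (S1), the points of $G_\e(K)$ are strict $\e$-records of $\widehat K$. Write the points of $Q$ as $(x,y,z)$ with $z=(z_3,\dots,z_d)$.

\emph{Almost every slice is a rectangle.} Group the measures $m_\e^K$ according to $(\e_1,\e_2)$ and disintegrate them with respect to $dz$. By Lemma~\ref{lem:profile} with $i=1,2$, this is possible, and for almost every $z$ the four resulting measures satisfy the hypotheses of Lemma~\ref{lem:plane}, with $L$ the slice $\widehat K^z$. So there is a measurable function $b$ such that they equal $\rho_{b(z)}^{ss'}$.

For such $z$ we have $\widehat K^z=R_{b(z)}$. Indeed the slice is closed, so it contains the boundary of the rectangle, and hence the rectangle. Conversely, a point of the unit square outside $R_{b(z)}$ lies beyond some side, say of type $(s,s')$. It then belongs to the open $(s,s')$-quadrant of every point of a non-trivial segment of that side. Almost all the points of this segment are $(s,s')$-records of the slice, so the point is not in the slice.

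Now fix $i\geq3$, and regard $b$ as a function of $z_i$ alone, for almost every value of the other coordinates of $z$.

\emph{The function $b$ preserves Lebesgue measure.} By Lemma~\ref{lem:profile} in direction $i$, the measure $\int_0^1\rho_{b(z_i)}\,dz_i$ is twice Lebesgue measure on the unit square. Put $t=|x-y|$ and $t'=\min(x+y,2-x-y)$. The boundary of $R_u$ is contained in $\{t=u\}\cup\{t'=u\}$. If $N\subset[0,1]$ is null then so is $\{t\in N\}\cup\{t'\in N\}$, and it follows that the law of $b$ has a density $f$. As $u$ varies, the measures on the sides of $R_u$ of slope $1$ integrate to Lebesgue measure, and so do those on the sides of slope $-1$. Hence $f(t)+f(t')=2$ for almost every $(x,y)$. The map $(x,y)\mapsto(t,t')$ is piecewise affine onto the triangle $0\leq t\leq t'\leq1$. By symmetry the identity holds for almost every pair $(t,t')\in[0,1]^2$, and so $f=1$.

\emph{The function $b$ is monotone.} Given $t\leq t'$, choose $(x,y)$ with these two values. Then $(x,y)\in R_u$ if and only if $t\leq u\leq t'$. Since $\widehat K$ meets the line above $(x,y)$ in an interval, the preimage of $[t,t']$ under $b$ is an interval of the domain of $b$. Thus, for any three arguments, the value at the middle one lies between the other two values, which means that $b$ is monotone.

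Consequently, on almost every line of direction $e_i$, either $b=z_i$ almost everywhere or $b=1-z_i$ almost everywhere. For $d\geq4$ this gives $b(z)\in\{z_3,1-z_3\}\cap\{z_4,1-z_4\}$ for almost every $z$, which is absurd. So $d=3$ and, say, $b(z)=z$. Then $m^K=m^T$, and $K$ contains the support $\partial T$ of this measure. By (S2), almost every point of the facet of $T$ with outer normal $\e/\sqrt3$ is an $\e$-record of $K$. Every point of $Q\setminus T$ has the form $p+r\e$, with $r>0$ and $p$ in the relative interior of such a facet. It lies in the open $\e$-orthant of all points near $p$, so it is not in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The enumeration follows from Theorem~\ref{thm:var} and $A_3=2$. By the same theorem and Proposition~\ref{prop:two}, in every subsequential limit the measure is the normalized area on $\partial T$ or on $\partial T'$, and accordingly $\partial T\subset K\subset T$ or $\partial T'\subset K\subset T'$. By (R), every point of $K$ is a record, which excludes the interior points of the tetrahedron. Reversing the third coordinate preserves the law of $\sigma_n$ and exchanges $T$ and $T'$, so both have probability $1/2$. All subsequential limits therefore have the same law.
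\end{proof}

Since optimal sets exist, Proposition~\ref{prop:two} also gives $A_4<2$. The following proposition extends this gap to all higher dimensions.

\begin{proposition}\label{prop:mono}
For $d\geq3$ we have $A_d\leq A_{d-1}$.
\end{proposition}
\begin{proof}
Fix $K$ and an index $k$. Let $K^t$ be the slice of $K$ at $x_k=t$, and let a prime denote the deletion of the $k$th coordinate. A point of $G_\e(K)$ in this slice is an $\e'$-record of $K^t$. The corresponding slice of $\partial D_\e(K)$ has normal $\nu'/|\nu'|$ there, and the tangential gradient of $x_k$ has length $|\nu'|$. Two signs $\e$ with the same $\e'$ are not opposite, so their sets $G_\e(K)$ meet in a null set. The coarea formula gives
\[
\sum_\e\int_{G_\e(K)}\prod_{i\neq k}|\nu_i|^{1/(d-1)}\,d\cH\leq\sup_tA(K^t)\leq A_{d-1}.
\]
The geometric mean of the $d$ integrands is $|\nu_1\cdots\nu_d|^{1/d}$. Averaging over $k$ therefore gives $A(K)\leq A_{d-1}$.
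\end{proof}

\section{A rearrangement that breaks the symmetry}\label{sec:sym}

A monotone surface can serve twice, as a face of type $\e$ and as a face of type $-\e$. In the plane this is optimal, since the diagonal is a degenerate rectangle. In higher dimensions it is strictly better to replace each planar slice of the surface by a rectangle.

\begin{lemma}\label{lem:double}
If $d\geq3$, every monotone surface $S$ satisfies $2\,m(S\cap Q)<A_d$.
\end{lemma}
\begin{proof}
We may assume that $S=\partial D$ has type $\one$ and that $m(S\cap Q)>0$. Let $G$ be the set of regular points of $S$ in $Q$, and write points as $(x,y,z)$ as before. Each $p_i$ is injective on $G$, with Jacobian $\nu_i>0$. We can therefore disintegrate $\cH|_G$ as $\int\tau^z\,dz$, and we put $\beta_i(z)=\int\nu_i\,d\tau^z$. For almost every $z$, the second marginal of $\nu_1\tau^z$ and the first marginal of $\nu_2\tau^z$ are at most Lebesgue measure on $[0,1]$. In particular $\beta_1,\beta_2\leq1$, and H\"older's inequality in each slice gives
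\[
m(S\cap Q)\leq\int(\beta_1\cdots\beta_d)^{1/d}\,dz\leq\int(\beta_3\cdots\beta_d)^{1/d}\,dz=:J.
\]

We first show that $m(S\cap Q)<J$. Otherwise, for almost every $z$ with $\tau^z\neq0$, we have $\beta_1=\beta_2=1$ and $\nu_1=\nu_2$ almost everywhere for $\tau^z$. The measure $\nu_1\tau^z$ then has uniform marginals and is carried by an antichain. As in Lemma~\ref{lem:plane}, it is carried by the line $x+y=1$. So almost all of $G$ lies in the hyperplane $x+y=1$, and (S2) gives $\nu_3=0$ almost everywhere on $G$, a contradiction.

It remains to prove that $A_d\geq2J$. Let $b(z)$ be the area of the set of points $(x,y)\in[0,1]^2$ with $(x,y,z)\in D$, and let $i\geq3$. Along a line of direction $e_i$ the indicator of $D$ is non-increasing, and it drops from $1$ to $0$ at the point of $G$ on that line, if there is one. So for every smooth $\chi\geq0$ with compact support in $(0,1)^{d-2}$,
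\[
\int b\,\partial_i\chi\,dz\geq\int_G\chi(z)\,\nu_i\,d\cH=\int\chi\,\beta_i\,dz.
\]
Let $b_r$ and $\beta_{i,r}$ be the convolutions of $b$ and $\beta_i$ with a standard mollifier of radius $r/2$. On $Z_r=[r,1-r]^{d-2}$ the function $b_r$ is smooth, takes values in $[0,1]$, and satisfies $-\partial_ib_r\geq\beta_{i,r}\geq0$. Consider
\[
K=\{(x,y,z):\ z\in Z_r,\ (x,y)\in R_{b_r(z)}\}.
\]
Inside the box $[0,1]^2\times Z_r$, this set is defined by four inequalities $g\leq0$, where each $g$ has the form $\pm x\pm y\pm b_r(z)+\text{constant}$. Each $g$ is monotone in every variable, and strictly so in $x$. The points of $K$ where $g=0$ are therefore records of one type, and the four types are distinct. In the coordinates $(x,z)$, the weight on each of these four pieces has density $\prod_{i\geq3}|\partial_ib_r|^{1/d}$. For each $z$, the four ranges of $x$ have total length $2$. Hence
\[
A_d\geq A(K)\geq2\int_{Z_r}(\beta_{3,r}\cdots\beta_{d,r})^{1/d}\,dz.
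\]
As $r\to0$ we have $\beta_{i,r}\to\beta_i$ almost everywhere, and Fatou's lemma gives $A_d\geq2J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(ii)]
The law of $\sigma_n$ is invariant under the reversal of any coordinate. A deterministic subsequential limit of $\lambda_n$ would therefore be invariant under all the reflections $x_i\mapsto1-x_i$. By Theorem~\ref{thm:var} it would equal $m^K/A_d$ for an optimal set $K$.

Let $x\in G_\e(K)$ belong to the support of $m^K$. Its mirror images belong to $K$, and $x$ is a strict $\e$-record, so $\e_i(x_i-\frac12)\geq0$ for all $i$. Thus $m_\e^K$ is carried by a cube of side $1/2$. By (S3) and Lemma~\ref{lem:double}, its mass is less than $2^{1-d}A_d/2$. Summing over the $2^d$ types gives $A(K)<A_d$, a contradiction.
\end{proof}

\section{Bounds for high dimensions}\label{sec:high}

Both arguments of this section are adapted from Kane's work on the average sensitivity of unions of unate Boolean functions~\cite{Kane}. We borrow from it the use of random signs for the lower bound, and the addition of one set at a time for the upper bound. The constants $C_0,C_1,C_2$ are absolute.

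\begin{proposition}\label{prop:code}
There is $c>0$ such that $A_d\geq c$ for all $d\geq2$.
\end{proposition}
\begin{proof}
For $x\in Q$ and $\e\in\cE$ put $y_i=x_i-\frac12$ and $\ell_\e(x)=\sum_i\log(1+\e_iy_i)$. Let $\mathbb P_x$ be the law on $\cE$ that gives probability $2^{-d}e^{\ell_\e(x)}$ to $\e$. Under this law the signs are independent, and $\e_i=\pm1$ with probability $(1\pm y_i)/2\in[\frac14,\frac34]$.

Let $Y$ be the set of $x$ such that $|y_i|\geq1/4$ for at least $d/2$ indices $i$. Its volume is at least $1/2$. For $x\in Y$, the variable $\ell_\e(x)$ is, under $\mathbb P_x$, a sum of independent terms bounded by $1$, with variance at least a constant times $d$. By the Berry--Esseen theorem it falls in any given interval of length $1$ with probability at most $C_0/\sqrt d$. So for every real $t_0$ and every $x\in Y$,
\[
q(x):=2^{-d}\#\{\e:\ell_\e(x)\geq t_0\}\leq\sum_{j\geq0}e^{-t_0-j}\frac{C_0}{\sqrt d}=\frac{C_1e^{-t_0}}{\sqrt d}=:q_0.
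\]

If $x$ is uniform in $Q$ and $\e$ has law $\mathbb P_x$, then $\ell_\e(x)$ is a sum of $d$ independent terms bounded by $1$. By Chebyshev's inequality, with probability at least $1/4$ it is within $2\sqrt d$ of its mean while $x\in Y$. We can therefore choose $t_0$ so that, with probability at least $1/(20\sqrt d)$, we have $x\in Y$ and $t_0\leq\ell_\e(x)\leq t_0+1$. For this choice,
\[
\int_Yr(x)\,dx\geq\frac{e^{-t_0-1}}{20\sqrt d},\qquad\text{where }r(x)=2^{-d}\#\{\e:t_0\leq\ell_\e(x)\leq t_0+1\}.
\]

Let $M=\lceil1/(2q_0)\rceil$, and let $\e^1,\dots,\e^M$ be independent and uniform in $\cE$. For $t\in[t_0,t_0+1]$ consider
\begin{align*}
K_t&=\{x\in Q:\ \ell_{\e^j}(x)\leq t\text{ for all }j\},\\
\Gamma_{j,t}&=\{x\in Q:\ \ell_{\e^j}(x)=t,\text{ and }\ell_{\e^k}(x)<t_0\text{ for all }k\neq j\}.
\end{align*}
The set $\Gamma_{j,t}$ is contained in the face of type $\e^j$ of $K_t$, and it is empty if $\e^j$ is repeated. Hence $\sum_jm(\Gamma_{j,t})\leq A_d$. Integrate over $t$ with the coarea formula, using $|\partial_i\ell_\e|\geq2/3$, and take expectations. This gives
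\[
A_d\geq\frac23\,M\int_Yr(x)\,(1-q(x))^{M-1}\,dx.
\]
On $Y$ we have $(1-q)^{M-1}\geq1-(M-1)q_0\geq1/2$, so $A_d\geq1/(120\,e\,C_1)$.
\end{proof}

\begin{proposition}\label{prop:few}
For all $d\geq2$ and all non-empty $\Theta\subset\cE$, we have $A_d^\Theta\leq C_2\sqrt{\log(|\Theta|+1)/d}$.
\end{proposition}
\begin{proof}
Let $\varphi(t)=t(1-t)$. Consider a compact set $L\subset Q$ that meets every axis-parallel line in an interval. Give such a line the value $\varphi(a)+\varphi(b)$ if it meets $L$ in $[a,b]$, and the value $0$ if it misses $L$. Let $I(L)$ be the integral of this value over the lines of direction $e_i$, summed over $i$. Note that $I(Q)=0$.

Fix $K$ and write $\Theta=\{\e^1,\dots,\e^N\}$. Put $L_0=Q$ and $L_j=L_{j-1}\cap D_{\e^j}(K)$. Consider a line of direction $e_i$, and suppose first that $\e^j_i=+1$. In passing from $L_{j-1}$ to $L_j$, its interval $[a,b]$ is either replaced by some $[a,u]$ or removed. The value of the line changes by $\varphi(u)-\varphi(b)$ in the first case, and by at most $\varphi(a)-\varphi(b)$ in the second. In both cases the change is at most the integral of $-\varphi'(x_i)=2x_i-1$ over the part removed. The case $\e_i^j=-1$ is symmetric. Therefore
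\[
I(L_N)\leq\sum_j\int_{L_{j-1}\setminus L_j}\langle\e^j,2x-\one\rangle\,dx
\leq\int_Q\max\Bigl(0,\max_j\langle\e^j,2x-\one\rangle\Bigr)dx\leq\sqrt{2d\log(N+1)}.
\]
The last step is the usual bound on the expected maximum of $N+1$ centred variables that are sub-Gaussian with parameter $d$.

Let $\e\in\Theta$. Since $K\subset L_N\subset D_\e(K)$, a point of $G_\e(K)$ is, by (S1), the end of $L_N$ in direction $\e_ie_i$ on its line, for each $i$. Put $\psi=\varphi+1/d$. Arguing as in Lemma~\ref{lem:profile}, we obtain
\[
\sum_{\e\in\Theta}\int_{G_\e(K)}\frac1d\sum_i\psi(x_i)|\nu_i|\,d\cH\leq\frac{I(L_N)+2}{d}.
\]
Let $W=\{x\in Q:\prod_i\psi(x_i)<100^{-d}\}$. Outside $W$, the density $|\nu_1\cdots\nu_d|^{1/d}$ is at most $100$ times the last integrand. If $x\in W$, then $\prod_{k\neq i}\varphi(x_k)<d\,100^{-d}$ for every $i$. As $\int_0^1\varphi^{-1/2}=\pi$, Markov's inequality shows that $p_i(W)$ has measure at most $\sqrt d\,\pi^{d-1}10^{-d}$. Lemma~\ref{lem:profile} then gives $m^K(W)\leq\sqrt d\,(\pi/10)^d$. Altogether
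\[
A^\Theta(K)\leq100\,\frac{\sqrt{2d\log(N+1)}+2}{d}+\sqrt d\,\Bigl(\frac\pi{10}\Bigr)^d\leq C_2\sqrt{\frac{\log(N+1)}{d}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(i) and (iii)]
Part (i) follows from the examples of Section~\ref{sec:main}, the existence of optimal sets, and Propositions~\ref{prop:two}, \ref{prop:mono} and~\ref{prop:code}. The first claim of (iii) is Proposition~\ref{prop:few}. For the second, order $\cE$ so that the elements of $\Theta$ come first. The points that are $\e$-records for some $\e\in\Theta$ are then exactly the points with type in $\Theta$. By Theorem~\ref{thm:var}, every subsequential limit of their proportion is almost surely of the form $A^\Theta(K)/A_d$, which is at most $A_d^\Theta/c$. Any constant $C>C_2\max(1,1/c)$ is therefore suitable.
\end{proof}

\end{document}
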